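\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\ta}{\tilde{\alpha}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\KK}{\mathbb{K}}

\title{Count Matroids of Group-Labeled Graphs beyond Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $0\leq \ell\leq 2k-1$. Ikeshita and Tanigawa showed that a polymatroidal function $\alpha$ on a group lifts the $(k,\ell)$-count matroid to group-labeled graphs, provided that $\alpha$ satisfies a smoothness condition. We extend their count to every polymatroidal $\alpha$ with values at most $\ell$, and we give a necessary and sufficient condition on $\alpha$ for the count to induce a matroid. The condition always holds over groups of odd order. It also characterizes the existence of a freest lift attaining the values of $\alpha$. An example over the Klein four-group shows that no other count on connected sets gives a theorem without any hypothesis. Finally, we test independence in time $2^{\ell}$ times a polynomial of absolute degree, and without the factor $2^\ell$ when $\alpha$ is smooth. This gives the exponent independent of $\ell$ that Ikeshita and Tanigawa asked for.
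\end{abstract}

\section{Count Matroids and Splits}
\label{sec:intro}
Let $\Gamma$ be a group with identity $1$. In a {\em $\Gamma$-labeled graph} $(G,\psi)$, every edge $e$ of a finite directed graph $G=(V,E)$ carries a label $\psi(e)\in\Gamma$, and an edge may be reversed if its label is inverted. Loops and parallel edges are allowed. The {\em gain} of a walk is the product of the labels along it, each read in the direction of travel. We identify an edge set $F$ with the graph $(V(F),F)$, where $V(F)$ is the set of its endvertices, and we write ${\cal C}(G)$ for the family of nonempty connected edge sets. The gains of the closed walks of $F$ at a vertex $v$ form a subgroup $\gen{F}_v$. If all these subgroups are trivial, $F$ is {\em balanced}.

Throughout the paper, $k\geq 1$ and $0\leq\ell\leq 2k-1$ are integers. A set $I$ is {\em $(k,\ell)$-sparse} if each nonempty $F\subseteq I$ has at most $k|V(F)|-\ell$ edges. These sets are the independent sets of the {\em $(k,\ell)$-count matroid} ${\cal M}_{k,\ell}(G)$. Frame matroids~\cite{zas} and the counts of symmetric rigidity theory (see, e.g., \cite{jkt,ls,t}) are obtained by adding to this bound a term that depends on the labels.

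A general source of such terms was introduced in~\cite{t}. A function $\alpha:2^{\Gamma}\to\mathbb{Z}$ with $\alpha(\emptyset)=0$ is {\em polymatroidal} if it is monotone, submodular and invariant under conjugation, and $\alpha(X)=\alpha(\gen{X})$ for all $X\subseteq\Gamma$. We write $\alpha(H,g)$ for $\alpha(H\cup\{g\})$, and similarly for other lists. For a connected $F$, the number $\ta(F)=\alpha(\gen{F}_v)$ is independent of $v\in V(F)$. The most direct count to consider is
\begin{equation}
\label{eq:plain}
|F|\leq k|V(F)|-\ell+\ta(F)\qquad (F\in{\cal C}(G),\ F\subseteq I),
\end{equation}
where $\alpha$ takes values in $\{0,\dots,\ell\}$. Tanigawa~\cite{t} proved that it induces a matroid when $\ell=k$. For $\ell>k$ it need not, as observed by Kir\'aly (see~\cite{it}). Ikeshita and Tanigawa repaired the count by lowering it on {\em near-balanced} sets. These are the connected unbalanced sets that can be made balanced by splitting one vertex into two.

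\begin{theorem}[Ikeshita and Tanigawa~{\cite[Theorem 4.1]{it}}]
\label{thm:it}
Let $\alpha:2^\Gamma\to\{0,\dots,\ell\}$ be polymatroidal with $\alpha(g)>0$ for all $g\neq1$. Suppose that $\alpha$ is {\em smooth}, that is, for all nonempty $S\subseteq\Gamma$ and $g\in\Gamma$,
\[
\alpha(S,g)>k+\alpha(S)\quad\Rightarrow\quad S=\{1\}\text{ and }g^2\neq 1.
\]
Then (\ref{eq:plain}), with $\ta(F)$ replaced by $\min\{\ta(F),k\}$ for near-balanced $F$, induces a matroid on every $\Gamma$-labeled graph.
\end{theorem}

Our aim is to determine what happens for all the other polymatroidal functions. From now on $\alpha:2^\Gamma\to\{0,\dots,\ell\}$ is an arbitrary polymatroidal function.

A {\em split} of $F\in{\cal C}(G)$ at $v$ is obtained by replacing $v$ with two vertices $v_1,v_2$ and attaching each edge-end at $v$ to one of them, so that both are used. Labels are kept, and the two ends of a loop are treated separately. Define
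\begin{align*}
\beta(F)&=\min\bigl(\{\ta(F)\}\cup\{k+\ta(F'): F'\text{ is a connected split of }F\}\bigr),\\
f_\alpha(F)&=k|V(F)|-\ell+\beta(F).
\end{align*}
A set $I$ is {\em $f_\alpha$-sparse} if $|F|\leq f_\alpha(F)$ for every $F\in{\cal C}(G)$ contained in $I$.

Smoothness will be replaced by the following condition. For finitely generated subgroups $H_1,H_2$ of $\Gamma$ and elements $g_1,g_2\in\Gamma$, put
\begin{equation}
\label{eq:ABC}
\begin{gathered}
A=\gen{H_1,\,H_2,\,g_1g_2^{-1}},\qquad B=\gen{H_1,\,g_1H_2g_1^{-1},\,g_1g_2},\qquad C=\gen{H_1,H_2,g_1,g_2},\\
a=\alpha(A),\qquad b=\alpha(B),\qquad c=\alpha(C),\qquad \kappa_i=\alpha(H_i).
\end{gathered}
\end{equation}
Note that $C=\gen{A,g_i}=\gen{B,g_i}$ for $i=1$ and that $C=\gen{A,g_2}$. Two graphs, each with two marked vertices, can be glued at these vertices in a straight way or in a twisted way, and $A$ and $B$ are the resulting groups (Lemma~\ref{lem:groups}). We say that $\alpha$ satisfies the {\em twist condition} if, for every such quadruple $(H_1,H_2,g_1,g_2)$,
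\begin{equation}
\label{eq:twist}
c>k+\max\{a,b\}\quad\Rightarrow\quad c+\kappa_1+\kappa_2\leq a+b+\ell-k.
\end{equation}

We shall also show that $f_\alpha$ is the canonical count. Let $\KK$ be the loopless graph on a countably infinite vertex set with one edge $(u,v,\gamma)=(v,u,\gamma^{-1})$ for all distinct $u,v$ and all $\gamma\in\Gamma$. By a matroid on $\KK$ we mean a family of finite edge sets satisfying the independence axioms. We call it an {\em $\alpha$-matroid} if
\begin{description}
\item[(m1)] every balanced $(k,\ell)$-sparse set is independent, and
\item[(m2)] every independent set satisfies (\ref{eq:plain}).
\end{description}
An $\alpha$-matroid is {\em freest} if its independent sets include those of every $\alpha$-matroid. For a finite vertex set $U$ and a subgroup $H$, let $K(U,H)$ be the set of edges on $U$ with labels in $H$. An $\alpha$-matroid is {\em exact} if, for each finitely generated $H$, the rank of $K(U,H)$ is $k|U|-\ell+\alpha(H)$ whenever $|U|$ is sufficiently large. Thus exactness says that the values of $\alpha$ are really attained.

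Our main theorem is the following.
\begin{theorem}
\label{thm:main}
Let $k\geq1$, $0\leq\ell\leq2k-1$, and let $\alpha:2^\Gamma\to\{0,\dots,\ell\}$ be polymatroidal. The following are equivalent.
\begin{description}
\item[(i)] In every $\Gamma$-labeled graph, the $f_\alpha$-sparse sets are the independent sets of a matroid.
\item[(ii)] $\alpha$ satisfies the twist condition.
\item[(iii)] A freest $\alpha$-matroid exists and is exact.
\end{description}
In this case the freest $\alpha$-matroid consists of the $f_\alpha$-sparse sets.
\end{theorem}

A rank formula is given in Proposition~\ref{prop:matroid}. Theorem~\ref{thm:it} is a special case of (ii)$\Rightarrow$(i), and Section~\ref{sec:examples} gives functions outside its scope for all $k+2\leq\ell\leq 2k-1$. For $\ell\leq k+1$ the theorem shows that smoothness was already the exact condition.

One might hope that some other correction of (\ref{eq:plain}) works for every $\alpha$. Our second theorem rules this out for every $\ell>k$. Recall that a {\em switching} is given by a function $\eta$ from the vertices to $\Gamma$, and that it changes the label $\gamma$ of each edge from $u$ to $v$ into $\eta(u)\gamma\eta(v)^{-1}$.

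\begin{theorem}
\label{thm:klein}
Let $k<\ell\leq 2k-1$, let $\Gamma=\{1,g,g',\tau\}$ be the Klein four-group, and let $\alpha$ take the value $0$ on $\{1\}$, the value $1$ on $\gen{\tau}$, and the value $\ell$ on the other subgroups. Then $\alpha$ is polymatroidal. However, every exact $\alpha$-matroid that is invariant under switchings and vertex permutations has a disconnected circuit. In particular, no such matroid is induced by a condition on connected edge sets.
\end{theorem}

When the twist condition fails, an exact $\alpha$-matroid cannot be freest. We do not determine for which of these $\alpha$ one exists.

In Section~\ref{sec:algo} we turn to algorithms. The sparsity test in~\cite{it} takes time $|V|^{O(\ell)}$, and that paper ends by asking for a practical algorithm whose exponent does not depend on $\ell$. Theorem~\ref{thm:algo} achieves such an exponent for every $\alpha$, although we make no attempt to keep it small.

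Freest matroids with prescribed circuits in unlabeled graphs were studied by Jackson and Tanigawa~\cite{jt}, and our upper bounds on ranks are in the spirit of their weak saturation arguments. Lifts of graphic and frame matroids defined by group labels, with converse theorems on complete labeled graphs, appear in the work of Walsh~\cite{w1,w2} and of Bernstein and Walsh~\cite{bw}.

\section{Examples}
\label{sec:examples}
We shall often use submodularity in the following form. If subgroups $H$ and $H'$ both contain a subgroup $H_0$, then
\begin{equation}
\label{eq:sub}
\alpha(H,H')\leq\alpha(H)+\alpha(H')-\alpha(H_0).
\end{equation}
The twist condition can frequently be decided from the single number
\[
s(\alpha)=\max\{\alpha(g)-\alpha(g^2): g\in\Gamma\}.
\]

\begin{proposition}
\label{prop:squares}
\begin{description}
\item[(a)] The twist condition implies $s(\alpha)\leq k$.
\item[(b)] If $s(\alpha)\leq 2k-\ell+1$, then no quadruple satisfies the premise of (\ref{eq:twist}), and hence the twist condition holds.
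\item[(c)] If $s(\alpha)\leq k/2+1$, then the twist condition holds.
\end{description}
\end{proposition}
\begin{proof}
For (a), take $H_1=H_2=\gen{g^2}$ and $g_1=g_2=g$. Then $A=B=\gen{g^2}$ and $C=\gen{g}$. If $\alpha(g)>k+\alpha(g^2)$, then (\ref{eq:twist}) gives $\alpha(g)\leq\ell-k<k$, a contradiction.

For (b) and (c), let $s=s(\alpha)$ and take any quadruple. The group $\gen{A,B}$ contains $g_2^2$, and $A$ and $B$ both contain $H_1$. Hence (\ref{eq:sub}) gives $c\leq\alpha(A,B)+s\leq a+b-\kappa_1+s$. The same argument applies to $g_1^{-1}Bg_1$, $g_1^2$ and $H_2$ in place of $B$, $g_2^2$ and $H_1$. Therefore
\[
s\geq c-a-b+\max\{\kappa_1,\kappa_2\}.
\]
If the premise of (\ref{eq:twist}) holds, then $a,b\leq\ell-k-1$, and so
\[
s\geq k+1-\min\{a,b\}+\max\{\kappa_1,\kappa_2\}\geq 2k-\ell+2+\max\{\kappa_1,\kappa_2\}.
\]
This proves (b). If moreover the conclusion of (\ref{eq:twist}) fails, then $s\geq\ell-k+1-\min\{\kappa_1,\kappa_2\}$. Adding the two lower bounds gives $2s\geq k+3$, which proves (c).
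\end{proof}

\noindent{\it Example 1.}
Let $\alpha$ be as in Theorem~\ref{thm:it}. The premise of (\ref{eq:twist}) would force $A=B=\{1\}$ and $g_1^2\neq1$. But $A=B=\{1\}$ gives $g_1=g_2=g_1^{-1}$. So the premise never holds.

Moreover, suppose that a connected split $F'$ of $F$ has $k+\ta(F')<\ta(F)$. Then $F'$ is balanced by smoothness and Lemma~\ref{lem:groups}(b) below. Hence $\beta(F)=\min\{\ta(F),k\}$ for near-balanced $F$, and $\beta(F)=\ta(F)$ otherwise. Thus Theorem~\ref{thm:main} contains Theorem~\ref{thm:it}.

If $\ell\leq k+1$ and $\alpha(g)>0$ for all $g\neq 1$, then smoothness just says that $\alpha(g)\leq k$ for every involution $g$. By Proposition~\ref{prop:squares}(a), it is then equivalent to the twist condition.

\medskip
\noindent{\it Example 2.}
If every element of $\Gamma$ has odd order, then $s(\alpha)=0$, and so {\em every} polymatroidal $\alpha$ gives a matroid. For instance, let $\Gamma=\mathbb{Z}_9$ and $k+2\leq\ell\leq 2k-1$, and let $\alpha$ take the values $0,1,\ell$ on the three subgroups. This function is not smooth. The matroid is given by
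\[
|F|\leq k|V(F)|-\ell+\begin{cases}
0&\text{if $F$ is balanced}\\
1&\text{if $F$ has group $\mathbb{Z}_3$}\\
k&\text{if $F$ is near-balanced}\\
k+1&\text{if a connected split of $F$ has group $\mathbb{Z}_3$}\\
\ell&\text{otherwise,}
\end{cases}
\]
where the first applicable line is used.

\medskip
\noindent{\it Example 3.}
Let $\Gamma$ act linearly on $\mathbb{C}^{\ell}$, and let $\alpha(X)$ be the codimension of the space of vectors fixed by $X$. Then $\alpha$ is polymatroidal, and $\alpha(g)-\alpha(g^2)$ is the dimension of the $(-1)$-eigenspace of $g$. We obtain a matroid whenever these dimensions are all at most $\max\{2k-\ell+1,\,k/2+1\}$.

\medskip
\noindent{\it Example 4.}
Let $\Gamma=\mathbb{Z}^2$ and $\alpha(X)=p\cdot{\rm rank}\gen{X}+q\cdot\chi(X)$, where $\chi(X)$ is $1$ if $X$ contains a vector with odd coordinate sum and $0$ otherwise. Then $s(\alpha)=q$. For trivial $H_1,H_2$ and $g_1=(1,0)$, $g_2=(0,1)$, we have $a=b=p$ and $c=2p+q$.

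If $(k,\ell,p,q)=(4,7,2,3)$, this quadruple satisfies the premise of (\ref{eq:twist}), and yet we get a matroid by Proposition~\ref{prop:squares}(c). So the twist condition is weaker than forbidding the premise.

If $(k,\ell,p,q)=(3,5,1,3)$, the quadruple violates (\ref{eq:twist}). So the necessary condition $s(\alpha)\leq k$ is not sufficient, even for torsion-free abelian groups.\footnote{Commented-out lines in the arXiv source of~\cite{it} show that its authors also considered near-balancedness relative to a subgroup, together with a Lipschitz condition equivalent to $s(\alpha)\leq k$. The text of~\cite{it} makes no claim about these notions.}

\section{Splits and Unfoldings}
This section collects the properties of splits that we need. Switching does not change $\ta$ or $\beta$. For any forest $T$ there is a switching that gives all edges of $T$ the label $1$. If the edges labeled $1$ form a connected spanning subgraph of $F$, then $\gen{F}_v$ is generated by the labels of $F$.

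\begin{lemma}
\label{lem:groups}
\begin{description}
\item[(a)] Let $P,Q$ be connected subgraphs of a labeled graph whose intersection is a connected graph $R$, possibly a single vertex. For $v\in V(R)$, the group $\gen{P\cup Q}_v$ is generated by $\gen{P}_v$ and $\gen{Q}_v$. Hence $\ta(P\cup Q)\leq\ta(P)+\ta(Q)-\ta(R)$.
\item[(b)] Let $F'$ be a connected split of $F$ at $v$, let $H=\gen{F'}_{v_1}$, and let $g$ be the gain of a walk from $v_1$ to $v_2$ in $F'$. Then $\gen{F}_v=\gen{H,g}$.
\item[(c)] Let $R_1,R_2$ be disjoint connected labeled graphs. Let $x_i,y_i$ be distinct vertices of $R_i$, let $H_i=\gen{R_i}_{x_i}$, and let $g_i$ be the gain of a walk from $x_i$ to $y_i$. Identifying $x_1=x_2$ and $y_1=y_2$ gives a graph with group $A$ at $x_1$. Identifying $x_1=y_2$ and $y_1=x_2$ gives a graph with group $B$ at $x_1$.
\end{description}
\end{lemma}
\begin{proof}
For (a), extend a spanning tree of $R$ to spanning trees of $P$ and of $Q$. Their union is a spanning tree of $P\cup Q$. Switch so that its labels are $1$, and apply (\ref{eq:sub}).

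For (b), cut a closed walk of $F$ at each visit to $v$. The pieces are walks of $F'$ with ends in $\{v_1,v_2\}$, so their gains lie in $H\cup Hg\cup g^{-1}H\cup g^{-1}Hg$. The reverse inclusion is clear.

For the first part of (c), use (a) to identify $y_1$ with $y_2$, and then use (b) with $g=g_1g_2^{-1}$. For the second part, apply the first with $(H_2,g_2)$ replaced by $(g_2^{-1}H_2g_2,\,g_2^{-1})$. This gives $\gen{H_1,\,g_2^{-1}H_2g_2,\,g_1g_2}=B$.
\end{proof}

A connected split $F'$ of $F$ is called {\em critical} if $k+\ta(F')<\ta(F)$. In a critical split, the gain of a walk tells us whether the walk is closed or joins the two copies of the vertex.

\begin{lemma}
\label{lem:critical}
Let $F'$ be a critical split of $F$ at $v$. The gain $h$ of any closed walk in $F'$ satisfies $\alpha(h)<k$. The gain $g$ of any walk from $v_1$ to $v_2$ in $F'$ satisfies $\alpha(H_0,g)>k+\alpha(H_0)$ for every subgroup $H_0$ of $\gen{F'}_{v_1}$. In particular, $\alpha(g)>k$.
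\end{lemma}
\begin{proof}
We have $\alpha(h)\leq\ta(F')<\ell-k<k$. With $H=\gen{F'}_{v_1}$, inequality (\ref{eq:sub}) and Lemma~\ref{lem:groups}(b) give $\alpha(H_0,g)-\alpha(H_0)\geq\alpha(H,g)-\alpha(H)=\ta(F)-\ta(F')>k$.
\end{proof}

An {\em unfolding} of $F$ is a labeled graph $F'$ without isolated vertices from which $F$ is obtained by identifying vertices. Its {\em excess} is $|V(F')|-|V(F)|$. The splits are the unfoldings of excess one. Since $\ta(F)\leq\ell<2k$, every connected unfolding $F'$ of excess $t$ satisfies
\begin{equation}
\label{eq:unfold}
\beta(F)\leq kt+\ta(F').
\end{equation}
For a graph $R$, possibly with isolated vertices, put $d(R)=k|V(R)|-|E(R)|$. For $F\in{\cal C}(G)$, put $\delta(F)=\ell-\beta(F)\geq0$. Then
\begin{equation}
\label{eq:equiv}
\begin{split}
|F|\leq f_\alpha(F)&\iff d(F)\geq\delta(F)\\
&\iff d(F')\geq\ell-\ta(F')\text{ for every connected unfolding $F'$ of $F$.}
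\end{split}
\end{equation}

\begin{lemma}
\label{lem:monotone}
The function $\beta$ is monotone on ${\cal C}(G)$. Every nonempty $f_\alpha$-sparse subset of a set $F\in{\cal C}(G)$ has at most $f_\alpha(F)$ edges.
\end{lemma}
\begin{proof}
Let $F_0\subseteq F$ be in ${\cal C}(G)$. Clearly $\beta(F_0)\leq\ta(F)$. Let $F'$ be a connected split of $F$. In $F'$ the edges of $F_0$ form an unfolding of $F_0$ of excess at most one. If it is connected, then $\beta(F_0)\leq k+\ta(F')$ by (\ref{eq:unfold}). Otherwise it has two components, and in $F_0$ these share a single vertex. Lemma~\ref{lem:groups}(a) then gives $\beta(F_0)\leq\min\{\ell,2\ta(F')\}\leq k+\ta(F')$. Hence $\beta(F_0)\leq\beta(F)$.

If $I\subseteq F$ is nonempty and $f_\alpha$-sparse with components $I_1,\dots,I_q$, then
$k|V(F)|-|I|\geq\sum_j d(I_j)\geq\sum_j\delta(I_j)\geq\delta(F)$.
\end{proof}

\section{Main Theorem}
We prove (ii)$\Rightarrow$(i) in Subsection~\ref{subsec:suff}. In Subsection~\ref{subsec:alpha} we study arbitrary $\alpha$-matroids. The two theorems are then completed in Subsections~\ref{subsec:main} and~\ref{subsec:klein}.

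\subsection{Sufficiency of the twist condition}
\label{subsec:suff}
As in~\cite{it,jkt}, the heart of the matter is an inequality for two intersecting sets, and we begin by discarding intersections that have too few edges. The new step is to compare two splits through their common refinement.

\begin{lemma}
\label{lem:key}
Suppose that $\alpha$ satisfies the twist condition. Let $X,Y\in{\cal C}(G)$ be such that $X\cap Y$ is nonempty and $f_\alpha$-sparse. Then
\[
f_\alpha(X\cup Y)+|X\cap Y|\leq f_\alpha(X)+f_\alpha(Y).
\]
\end{lemma}
\begin{proof}
Let $Z=(V(X)\cap V(Y),X\cap Y)$. The assertion is equivalent to
\begin{equation}
\label{eq:goal}
\beta(X\cup Y)\leq\beta(X)+\beta(Y)+d(Z)-\ell.
\end{equation}
Since $\beta(X\cup Y)\leq\ell$, we may assume that
\begin{equation}
\label{eq:dense}
d(Z)<\delta(X)+\delta(Y).
\end{equation}
By Lemma~\ref{lem:monotone}, every component $R$ of $Z$ with an edge has $d(R)\geq\max\{\delta(X),\delta(Y)\}$. So $Z$ consists of one such component $Z_0$ and some number $z\geq 0$ of isolated vertices.

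If $\beta(X)=\ta(X)$, let $X'=X$. Otherwise let $X'$ be a critical split with $\beta(X)=k+\ta(X')$. Define $Y'$ in the same way. Let $Z^X$ and $Z^Y$ be the subgraphs of $X'$ and $Y'$ formed by the edges of $X\cap Y$.

\begin{claim}
\label{claim:conn}
If $X'\neq X$, then $\delta(X)<k$, and both $Z$ and $Z^X$ are connected. The same holds for $Y$.
\end{claim}
\begin{proof}
We have $\delta(X)\leq\ell-k<k$. If $z\geq1$, then $d(Z)\geq k+\delta(Y)$, contrary to (\ref{eq:dense}). So $Z$ is connected. If $Z^X$ is disconnected, then its two components $P,Q$ are subgraphs of $Z$ sharing one vertex. Since $d(P)\geq\ell-\ta(X')=k+\delta(X)$ and $d(Q)\geq\delta(Y)$, we get $d(Z)=d(P)+d(Q)-k\geq\delta(X)+\delta(Y)$, again contrary to (\ref{eq:dense}).
\end{proof}

By symmetry there are three cases.

\medskip
\noindent(Case 1) Suppose that $X'=X$ and $Y'=Y$. Gluing $X$ and $Y$ along $Z_0$ only gives a connected unfolding of $X\cup Y$ of excess $z$. By (\ref{eq:unfold}) and Lemma~\ref{lem:groups}(a),
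\[
\beta(X\cup Y)\leq kz+\beta(X)+\beta(Y)-\ta(Z_0).
\]
Since $d(Z)\geq kz+\ell-\ta(Z_0)$, we obtain (\ref{eq:goal}).

\medskip
\noindent(Case 2) Suppose that $X'$ is a split at $v$ and $Y'=Y$. If $Z^X$ has excess zero, then gluing $X'$ and $Y$ along $Z$ gives a connected split of $X\cup Y$. Hence
$\beta(X\cup Y)\leq k+\ta(X')+\ta(Y)-\ta(Z)$, and (\ref{eq:goal}) follows from $d(Z)\geq\ell-\ta(Z)$.

Otherwise $Z^X$ contains a walk from $v_1$ to $v_2$, and its gain belongs to $\gen{Y}_v$. By Lemma~\ref{lem:groups}(a) and (b), $\gen{X\cup Y}_v$ is then generated by $\gen{X'}_{v_1}$ and $\gen{Y}_v$. Both groups contain $\gen{Z^X}_{v_1}$, so
\[
\beta(X\cup Y)\leq\ta(X')+\ta(Y)-\ta(Z^X)=\beta(X)+\beta(Y)-k-\ta(Z^X).
\]
Now (\ref{eq:goal}) follows from $d(Z)\geq\ell-k-\ta(Z^X)$.

\medskip
\noindent(Case 3) Suppose that both $X'$ and $Y'$ are splits. Define an unfolding $Z^*$ of $Z$ as follows: an edge-end that is attached to $x$ in $X'$ and to $y$ in $Y'$ is attached to the vertex $(x,y)$ of $Z^*$. Let $t$ be the excess of $Z^*$ and $q$ its number of components. We have $t\leq3$, with equality only if $X$ and $Y$ are split at the same vertex and all four pairs of its copies occur in $Z^*$.

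Each walk in $Z^*$ projects to walks of the same gain in $X'$ and in $Y'$. This has two consequences. First,
\begin{equation}
\label{eq:inj}
\text{distinct vertices in one component of $Z^*$ differ in both coordinates.}
\end{equation}
Indeed, a walk between two vertices that differ in just one coordinate is closed in one critical split and joins the two copies in the other. This is impossible by Lemma~\ref{lem:critical}.

Second, each component $R$ of $Z^*$ has $\ta(R)\leq\min\{\ta(X'),\ta(Y')\}$. By (\ref{eq:equiv}), $d(R)\geq k+\max\{\delta(X),\delta(Y)\}$. Hence
\[
d(Z)=d(Z^*)-kt\geq q\max\{\delta(X),\delta(Y)\}+(q-t)k.
\]
Since $\delta(X),\delta(Y)<k$, inequality (\ref{eq:dense}) excludes both $q>t$ and $q=t\geq2$.

Suppose that $q=1$. By (\ref{eq:inj}), $Z^*$, $Z^X$ and $Z^Y$ are the same unfolding of $Z$, and so $t=1$. Gluing $X'$ and $Y'$ along $Z^*$ gives a connected split of $X\cup Y$. Therefore
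\[
\beta(X\cup Y)\leq k+\ta(X')+\ta(Y')-\ta(Z^*)=\beta(X)+\beta(Y)-k-\ta(Z^*),
\]
and (\ref{eq:goal}) follows from $d(Z)\geq\ell-k-\ta(Z^*)$.

The only remaining possibility is $(q,t)=(2,3)$. Then a single vertex $v$ is split into $v_1,v_2$ in $X'$ and into $w_1,w_2$ in $Y'$. By (\ref{eq:inj}), one component $R_1$ of $Z^*$ contains $x_1=(v_1,w_1)$ and $y_1=(v_2,w_2)$. The other component $R_2$ contains $x_2=(v_1,w_2)$ and $y_2=(v_2,w_1)$. Define $H_i$ and $g_i$ as in Lemma~\ref{lem:groups}(c). By that lemma,
\[
A=\gen{Z^X}_{v_1}\subseteq\gen{X'}_{v_1},\qquad B=\gen{Z^Y}_{w_1}\subseteq\gen{Y'}_{w_1}.
\]
Since $C=\gen{A,g_1}=\gen{B,g_1}$, Lemma~\ref{lem:critical} gives $c>k+\max\{a,b\}$. So the conclusion of (\ref{eq:twist}) holds. By Lemma~\ref{lem:groups}(a) and (b), $\gen{X\cup Y}_v$ is generated by $\gen{X'}_{v_1}$, $\gen{Y'}_{w_1}$ and $C$. Using (\ref{eq:sub}) twice and then (\ref{eq:twist}), we get
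\begin{align*}
\beta(X\cup Y)&\leq c+(\ta(X')-a)+(\ta(Y')-b)\\
&\leq\beta(X)+\beta(Y)+\ell-3k-\kappa_1-\kappa_2.
\end{align*}
On the other hand, $d(Z)=d(R_1)+d(R_2)-3k\geq2\ell-3k-\kappa_1-\kappa_2$ by (\ref{eq:equiv}). This gives (\ref{eq:goal}).
\end{proof}

To avoid confusion with connectivity of graphs, we call a finite set $N$ {\em inseparable} in a matroid if $|N|\geq2$ and the restriction to $N$ is a connected matroid. The union of two intersecting inseparable sets is inseparable.

\begin{proposition}
\label{prop:matroid}
Suppose that $\alpha$ satisfies the twist condition. Then the $f_\alpha$-sparse sets of any $\Gamma$-labeled graph $(G,\psi)$ form a matroid. Every inseparable set $N$ belongs to ${\cal C}(G)$ and has rank $f_\alpha(N)$. The rank of the matroid is the minimum of
\[
|E_0|+\sum_{i=1}^q\max\{0,f_\alpha(E_i)\}
\]
over the partitions of $E$ into a possibly empty set $E_0$ and sets $E_1,\dots,E_q\in{\cal C}(G)$.
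\end{proposition}
\begin{proof}
A minimal set $Q$ that is not $f_\alpha$-sparse is connected and has $f_\alpha(Q)\leq|Q|-1$. Let $Q_1,Q_2$ be distinct such sets with a common edge $e$. Their intersection is $f_\alpha$-sparse, so Lemma~\ref{lem:key} gives $f_\alpha(Q_1\cup Q_2)\leq|Q_1\cup Q_2|-2$. By Lemma~\ref{lem:monotone}, $(Q_1\cup Q_2)-e$ is not $f_\alpha$-sparse. This is the circuit elimination axiom.

Let $I$ be a base of an inseparable set $N$. The fundamental circuits of $N$ with respect to $I$ cover $N$, and they can be ordered as $Q_1,Q_2,\dots$ so that $Q_{j+1}$ meets $N_j=Q_1\cup\dots\cup Q_j$ for each $j$. We have $N_j\cap Q_{j+1}\subseteq I$ and $f_\alpha(Q_j)\leq|Q_j\cap I|$. By induction and Lemma~\ref{lem:key}, each $N_j$ is connected and $f_\alpha(N_j)\leq|N_j\cap I|$. Hence $f_\alpha(N)\leq|I|$, and equality holds by Lemma~\ref{lem:monotone}.

Every partition gives an upper bound on the rank by Lemma~\ref{lem:monotone}. Equality holds if $E_0$ is the set of coloops and $E_1,\dots,E_q$ are the other components of the matroid.
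\end{proof}

\subsection{Properties of $\alpha$-matroids}
\label{subsec:alpha}
In this subsection ${\cal M}$ is any $\alpha$-matroid and $r$ is its rank function. The twist condition is not assumed. By (m1) and (m2), ${\cal M}$ agrees with the $(k,\ell)$-count matroid on every balanced set. A switching permutes the edges of $\KK$ and maps $\alpha$-matroids to $\alpha$-matroids. So a statement proved for all $\alpha$-matroids may be applied after any switching.

Call a finite vertex set {\em large} if it has at least $2k+2$ vertices, and write $K(U)=K(U,\{1\})$. For large $U$ and $U'$ we have the following standard facts.
\begin{description}
\item[(r1)] $K(U)$ is inseparable and has rank $k|U|-\ell$.
\item[(r2)] If $w\notin U$, then $K(U)$ and any $k$ edges of $K(U+w)$ at $w$ span $K(U+w)$.
\item[(r3)] If $|U\cap U'|\geq2$, then $K(U)\cup K(U')$ spans $K(U\cup U')$.
\end{description}
Indeed, $K(U)$ has more than $k|U|$ edges, so it contains a circuit. That circuit has two adjacent edges, and by symmetry any two adjacent edges lie in a common circuit. Now (r1) and (r3) follow from Proposition~\ref{prop:matroid} with $\alpha=0$. Fact (r2) holds because joining a new vertex to $k$ distinct vertices preserves $(k,\ell)$-sparsity.

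For $w\notin U$ and $\Sigma\subseteq\Gamma$, let $S(U,w,\Sigma)=\{(u,w,\gamma):u\in U,\ \gamma\in\Sigma\}$. For a subgroup $H$ and $g\in\Gamma$, let
\[
L(U,w,H,g)=K(U,H)\cup S(U,w,H\cup Hg).
\]

\begin{lemma}
\label{lem:star}
Let $U$ be large, $w\notin U$, $H$ a subgroup, and $g\in\Gamma$.
\begin{description}
\item[(a)] $K(U,H)$ and any $k$ edges of $S(U,w,Hg)$ with distinct ends in $U$ span $S(U,w,Hg)$.
\item[(b)] $K(U,H)\cup K(W)$ spans $K(W,H)$ for every finite $W\supseteq U$.
\item[(c)] $r(L(U,w,H,g))\leq k|U+w|-\ell+k+\alpha(H)$.
\end{description}
\end{lemma}
\begin{proof}
For (a), let $e\in S(U,w,Hg)$ start at a vertex not used by the given $k$ edges. Switch by $g$ at $w$ and by suitable elements of $H$ on $U$ so that all $k+1$ edges get the label $1$. This preserves $K(U,H)$, so $e$ is spanned by (r2). As $|U|\geq2k$, we can repeat the argument with $k$ of the newly spanned edges to reach the remaining ones.

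Part (b) follows from (a) with $g=1$, adding one vertex at a time.

For (c), each component $R$ of an independent subset of $K(U,H)$ has $d(R)\geq\ell-\alpha(H)\geq0$ by (m2). Hence $r(K(U,H))\leq k|U|-\ell+\alpha(H)$. By (a), each of $S(U,w,H)$ and $S(U,w,Hg)$ adds at most $k$ to the rank.
\end{proof}

The next lemma shows that the correction by splits is forced.

\begin{lemma}
\label{lem:forced}
Every independent set of an $\alpha$-matroid is $f_\alpha$-sparse.
\end{lemma}
\begin{proof}
Let $F$ be a connected independent set, let $F'$ be a connected split of $F$ at $v$, and let $H=\gen{F'}_{v_1}$. In view of (m2), it suffices to prove that $|F|\leq k|V(F)|-\ell+k+\alpha(H)$.

Some switching $\eta$ of $F'$ with $\eta(v_1)=1$ puts all labels in $H$. Apply it to $\KK$ with $\eta(v)=1$, and put $g=\eta(v_2)$. We may thus assume that $F\subseteq L(V(F)-v,v,H,g)$.

The set $V(F)$ may be small, so we enlarge it. By Lemma~\ref{lem:star}(a) and (r1), the integer $k|U|-r(K(U,\Gamma))$ is nondecreasing on large sets $U$ and is at most $\ell$. Choose a large $U_0\supseteq V(F)$ that maximizes it. Let $N$ be a large set disjoint from $U_0$, let $x\in V(F)-v$, and put $D=K(N\cup\{x,v\})$. By (r3) and Lemma~\ref{lem:star}(b), $K(U_0,\Gamma)\cup D$ spans $K(U_0\cup N,\Gamma)$. The choice of $U_0$ therefore gives
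\[
r(K(U_0,\Gamma)\cup D)=r(K(U_0,\Gamma))+k|N|.
\]
By submodularity, $r(F\cup D)\geq|F|+k|N|$. On the other hand, $F\cup D$ lies in $L((N\cup V(F))-v,v,H,g)$. The required inequality now follows from Lemma~\ref{lem:star}(c).
\end{proof}

We now build the graph that detects a failure of the twist condition. Fix a quadruple $(H_1,H_2,g_1,g_2)$ with the notation of (\ref{eq:ABC}), and let $\Sigma_i$ be a finite generating set of $H_i$ with $1\in\Sigma_i$. Take disjoint vertex sets $U_1,U_2$, each of size at least $2k+4$, and one further vertex $v$. Put $U=U_1\cup U_2$, $W=U+v$ and $n=|W|$. Let $\sigma$ be the switching by $g_1$ on $U_2$ and by $1$ elsewhere. Define
\begin{equation}
\label{eq:config}
\begin{gathered}
Z_i=K(U_i)\cup S(U_i,v,\Sigma_i\cup\{g_i\}),\qquad Z=Z_1\cup Z_2,\\
X=L(U,v,A,g_1),\qquad Y=\sigma^{-1}\bigl(L(U,v,B,g_1)\bigr).
\end{gathered}
\end{equation}

\begin{lemma}
\label{lem:twist}
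We have $Z\subseteq X\cap Y$, and $X\cup Y$ spans $K(W,C)$. If ${\cal M}$ is exact and $n$ is sufficiently large, then
\[
r(Z)\leq kn-\ell+2k+a+b-c.
\]
\end{lemma}
\begin{proof}
We have $Z\subseteq X$ because $g_2\in Ag_1$. The switching $\sigma$ fixes $Z_1$ and $K(U_2)$. It turns the other labels of $Z_2$ into elements of $g_1\Sigma_2\subseteq Bg_1$ and into $g_1g_2\in B$. So $Z\subseteq Y$.

Applying (r3) after a switching gives the following rule. If $N$ is large and $x,y\notin N$ are distinct, then $K(N)$ and the edges $(x,u,\gamma)$, $(y,u,\gamma')$ for $u\in N$ together span $(x,y,\gamma\gamma'^{-1})$.

Let $\Lambda$ be the set of all $\gamma\in\Gamma$ such that $X\cup Y$ spans $(x,y,\gamma)$ for all distinct $x,y\in U_1$. Clearly $A\subseteq\Lambda$. The rule with $N=U_1\setminus\{x,y\}$ shows that $\Lambda$ is a subgroup. The edges from $U_1$ to $U_2$ labeled $1$ lie in $X$, and those labeled $g_1$ lie in $Y$. So the rule with $N=U_2$ gives $g_1\in\Lambda$. Hence $C\subseteq\Lambda$. Since $K(W)\subseteq X$, Lemma~\ref{lem:star}(b) shows that $X\cup Y$ spans $K(W,C)$.

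Finally, $r(Z)\leq r(X)+r(Y)-r(X\cup Y)$. The first two terms are bounded above by Lemma~\ref{lem:star}(c), and $r(X\cup Y)\geq kn-\ell+c$ by exactness.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{subsec:main}
Proposition~\ref{prop:matroid} gives (ii)$\Rightarrow$(i). We prove the other two implications.

\begin{proof}[Proof of (i)$\Rightarrow$(iii)]
By (i), the $f_\alpha$-sparse sets form a matroid on $\KK$. It is an $\alpha$-matroid because $0\leq\beta\leq\ta$, and it is freest by Lemma~\ref{lem:forced}. It remains to prove exactness.

Let $H=\gen{\gamma_1,\dots,\gamma_p}$. Form a list $h_1,\dots,h_{\alpha(H)}$ in which $\gamma_i$ occurs $\alpha(\gamma_1,\dots,\gamma_i)-\alpha(\gamma_1,\dots,\gamma_{i-1})$ times. By submodularity, $\alpha(\{h_j:j\in J\})\geq|J|$ for every index set $J$. Let $U$ be large with $|U|\geq2\ell$. Let $I$ consist of a base $I_0$ of $K(U)$ and of pairwise vertex-disjoint edges $e_j$ on $U$ with labels $h_j$. Then $|I|=k|U|-\ell+\alpha(H)$, which is the largest value allowed by (m2). We show that $I$ is $f_\alpha$-sparse.

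If not, then by (\ref{eq:equiv}) some connected unfolding $R$ of a subset of $I$ has $d(R)<\ell-\ta(R)$. Choose $R$ with the fewest edges. It is not a single edge, since $2k-1\geq\ell$. It has no vertex of degree one, since deleting such a vertex keeps $\ta$ and does not increase $d$. Hence every vertex of $R$ meets an edge of $I_0$.

Let $J=\{j:e_j\in E(R)\}$, and let $R_0$ be obtained from $R$ by deleting these edges. Every component of $R_0$ has $d\geq\ell$. If $R_0$ is disconnected, then $d(R)\geq2\ell-|J|\geq\ell$. If $R_0$ is connected, then $\ta(R)\geq|J|$ and $d(R)\geq\ell-|J|$. Both cases contradict the choice of $R$.
\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(ii)]
Let ${\cal M}$ be freest and exact, with rank function $r$. Suppose that some quadruple violates (\ref{eq:twist}), and choose one for which $m=\max\{a,b\}$ is smallest.

The truncation $\alpha'=\min\{\alpha,k+m\}$ is polymatroidal, and we claim that it satisfies the twist condition. In a quadruple violating (\ref{eq:twist}) for $\alpha'$, the groups $A,B,H_1,H_2$ would have $\alpha'$-values less than $m$, so $\alpha$ and $\alpha'$ would agree on them. Since $\alpha\geq\alpha'$, that quadruple would also violate (\ref{eq:twist}) for $\alpha$, contrary to the choice of $m$.

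By Proposition~\ref{prop:matroid}, the $f_{\alpha'}$-sparse sets form a matroid ${\cal M}'$ on $\KK$. It is an $\alpha$-matroid, so its rank function satisfies $r'\leq r$. Note that
\[
f_{\alpha'}(F)=k|V(F)|-\ell+\min\{\beta(F),k+m\}.
\]

Take $Z=Z_1\cup Z_2$ as in (\ref{eq:config}) for the chosen quadruple, with $n$ sufficiently large. We claim that
\begin{equation}
\label{eq:betaZ}
\beta(Z_i)\geq k+\kappa_i,\qquad\beta(Z)\geq k+\min\{a,b\}.
\end{equation}
By (\ref{eq:sub}), $\alpha(H_i,g_i)-\kappa_i\geq c-a>k$. So $\ta(Z_i)=\alpha(H_i,g_i)$ and $\ta(Z)=c$ exceed the stated bounds, and we need only examine critical splits. Deleting a vertex other than $v$ does not change the group of $Z_i$ or of $Z$. Hence every critical split is at $v$.

Suppose that two edges from $U_i$, labeled $h\in\Sigma_i$ and $g_i$, end at the same copy of $v$. Then the split has a closed walk of gain $hg_i^{-1}$, and $\alpha(hg_i^{-1})\geq\alpha(H_i,g_i)-\kappa_i>k$. By Lemma~\ref{lem:critical} the split is not critical. Thus a critical split sends $S(U_i,v,\Sigma_i)$ to one copy of $v$ and $S(U_i,v,\{g_i\})$ to the other. Such a split of $Z_i$ has group $H_i$. Such a split of $Z$ has group $A$ or $B$ by Lemma~\ref{lem:groups}(c). This proves (\ref{eq:betaZ}).

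Each $Z_i$ is a union of balanced complete graphs on $U_i+v$ that all contain $K(U_i)$. So $Z_i$ is inseparable in ${\cal M}'$ by (r1). Hence either $Z$ is inseparable or $r'(Z)=r'(Z_1)+r'(Z_2)$. The bounds in (\ref{eq:betaZ}) are at most $k+m$, so Proposition~\ref{prop:matroid} gives
\[
r'(Z)\geq kn-\ell+k+\min\{a,b\}\qquad\text{or}\qquad r'(Z)\geq kn-2\ell+3k+\kappa_1+\kappa_2.
\]
By Lemma~\ref{lem:twist}, $r'(Z)\leq r(Z)\leq kn-\ell+2k+a+b-c$. In the first case we get $c\leq k+\max\{a,b\}$. In the second we get $c+\kappa_1+\kappa_2\leq a+b+\ell-k$. Either way the quadruple satisfies (\ref{eq:twist}), a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:klein}}
\label{subsec:klein}
Two incomparable subgroups of $\Gamma$ intersect trivially, and one of them has value $\ell$. Hence $\alpha$ is polymatroidal.

Let ${\cal M}$ be an exact $\alpha$-matroid that is invariant under switchings and vertex permutations. All vertex sets below are taken large enough for exactness and Lemma~\ref{lem:twist} to apply. Write $K^\tau(N)=K(N,\gen{\tau})$. By exactness, $r(K^\tau(N))=r(K(N))+1$. By invariance under permutations, it follows that
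\begin{equation}
\label{eq:tau}
\begin{split}
&\text{each edge $e$ on $N$ with label $\tau$ lies outside the span of $K(N)$,}\\
&\text{and $K(N)+e$ spans $K^\tau(N)$.}
\end{split}
\end{equation}

Arrange vertex sets $W_0,\dots,W_{2\ell-1}$ in a ring, so that cyclically consecutive sets share exactly one vertex and all other pairs are disjoint. Let $I_j$ be a base of $K(W_j)$ and let $I=\bigcup_jI_j$. Suppose that a nonempty $F\subseteq I$ meets $q$ of the sets $I_j$. If $q<2\ell$, then $d(F)\geq q\ell-(q-1)k\geq\ell$. If $q=2\ell$, then $d(F)\geq q(\ell-k)\geq\ell$. So $I$ is independent by (m1).

\begin{claim}
\label{claim:spread}
If $W_i$ and $W_j$ are consecutive, then $K^\tau(W_i)\cup K(W_j)$ spans $K^\tau(W_j)$.
\end{claim}
\begin{proof}
We may assume $(i,j)=(1,2)$. Write $W_1=U_1+v$, $W_2=U_2+v$, $W=W_1\cup W_2$, $n=|W|$ and $p=\ell-k$. Since $I_1\cup I_2$ is independent, there is a set $D$ of $p$ edges that extends it to a base of $K(W)$. We first show that
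\[
P=K(W_1,\Gamma)\cup K(W_2)\quad\text{spans}\quad K^\tau(W_2).
\]

Consider (\ref{eq:config}) with $\Sigma_1=\Sigma_2=\{1\}$ and $g_1=g_2=g$. Here $a=b=0$ and $c=\ell$. Lemma~\ref{lem:twist} gives $r(Z)\leq kn-2p$ and $r(X\cup Y)\geq kn$. Let $P_0=Z_1\cup K(W_2)\subseteq P\cap Z$. By Lemma~\ref{lem:star}(a), $P_0\cup D$ spans $X$, which contains $Z$. Since $\sigma(Z)=Z$ and $Y=\sigma^{-1}(X)$, the set $Z\cup\sigma^{-1}(D)$ spans $Y$. Thus $P_0$ and $2p$ further edges span $X\cup Y$, and $r(P_0)\geq kn-2p\geq r(Z)$. So $P_0$ spans $Z$, and $P$ spans $S(U_2,v,\{g\})$. In the same way $P$ spans $S(U_2,v,\{g'\})$.

By (\ref{eq:tau}), $K(U_2)\cup S(U_2,v,\{1,\tau\})$ spans $K^\tau(U_2)$. Switching by $g$ at $v$ shows that $K(U_2)\cup S(U_2,v,\{g,g'\})$ also spans $K^\tau(U_2)$. Hence $P$ spans an edge on $W_2$ with label $\tau$, and so it spans $K^\tau(W_2)$ by (\ref{eq:tau}).

Now let $Q_0=K^\tau(W_1)\cup K(W_2)$ and $Q=K^\tau(W_1)\cup K^\tau(W_2)$. We have $r(P)\leq k|W_1|+k|W_2|-\ell=kn-p$, whereas $r(P\cup D)=kn$ by Lemma~\ref{lem:star}(b) and exactness. Since $P$ spans $Q$, submodularity gives $r(Q\cup D)\geq r(Q)+p$. By Lemma~\ref{lem:star}(b), $Q_0\cup D$ spans $K^\tau(W)\supseteq Q\cup D$. Therefore $r(Q_0)+p\geq r(Q)+p$, and $Q_0$ spans $Q$.
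\end{proof}

Let $e$ and $e'$ be edges with label $\tau$ on $W_0$ and $W_\ell$, respectively. By (\ref{eq:tau}), both $I+e$ and $I+e'$ are independent. By (\ref{eq:tau}) and repeated use of Claim~\ref{claim:spread}, $e'$ is spanned by each of
\[
(I_0\cup I_1\cup\dots\cup I_\ell)+e\qquad\text{and}\qquad(I_0\cup I_{2\ell-1}\cup\dots\cup I_\ell)+e.
\]
Hence the unique circuit in $I+e+e'$ is contained in $(I_0+e)\cup(I_\ell+e')$, and it contains both $e$ and $e'$. This circuit is disconnected. \qed

\section{Testing the Sparsity}
\label{sec:algo}
In this section a group operation, or an evaluation of $\alpha$ on a given finite set, counts as one step. ``Polynomial'' means polynomial in $|V|+|E|+k$ with an absolute exponent. The twist condition is not assumed.

\begin{theorem}
\label{thm:algo}
Whether the edge set of a $\Gamma$-labeled graph is $f_\alpha$-sparse can be decided in time $2^\ell$ times a polynomial. It can be decided in polynomial time if
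\begin{equation}
\label{eq:strong}
\alpha(g_1,g_2)\leq k+\max\{\alpha(g_1g_2^{-1}),\alpha(g_1g_2)\}\qquad(g_1,g_2\in\Gamma).
\end{equation}
\end{theorem}

Condition (\ref{eq:strong}) says that the premise of (\ref{eq:twist}) fails whenever $H_1$ and $H_2$ are trivial. By Section~\ref{sec:examples}, it holds for every function covered by Theorem~\ref{thm:it} and for every function on a group of odd order.

We use the following known results. For $0\leq j\leq 2k-1$, a base of ${\cal M}_{k,j}(G)$ can be found in polynomial time. For $j\leq k$, a $(k,j)$-sparse set can be partitioned in polynomial time into $j$ forests and $k-j$ sets that are $(1,0)$-sparse (see, e.g., \cite{frank}). The unique minimal minimizer of a submodular function can be found in polynomial time~\cite{sch}.

Call a set a {\em count circuit} if it is a circuit of ${\cal M}_{k,j}(G)$ for some $1\leq j\leq\ell$. Count circuits are connected. As observed in~\cite[Lemma 5.1]{it}, in a $(k,0)$-sparse graph
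\begin{equation}
\label{eq:cc}
\text{each nonempty $F$ with $d(F)<\ell$ contains a count circuit $Q$ with $d(Q)\leq d(F)$.}
\end{equation}
(Take $j=d(F)+1$.) The algorithm of~\cite{it} lists all count circuits. We instead list a few forests, in the spirit of Karger's use of tree packings for minimum cuts~\cite{karger}. De\'ak and Madarasi~\cite{dm} use forest decompositions in a related way for unlabeled sparsity.

\begin{lemma}
\label{lem:forests}
For a $(k,0)$-sparse graph $G$, one can compute in polynomial time a family ${\cal T}(G)$ of forests such that every count circuit has a spanning tree contained in a member of ${\cal T}(G)$.
\end{lemma}
\begin{proof}
For each $1\leq j\leq\ell$, take a base $J$ of ${\cal M}_{k,j}(G)$ and put $j'=\min\{j,k\}$. Partition $J$ into forests $T_1,\dots,T_{j'}$ and $k-j'$ sets that are $(1,0)$-sparse. Put into ${\cal T}(G)$ every forest obtained from some $T_i$ by adding at most two edges and deleting at most two edges.

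Let $Q$ be a circuit of ${\cal M}_{k,j}(G)$. If $Q$ is a single loop, there is nothing to prove. Otherwise let $N$ be the component of the matroid containing $Q$. By Proposition~\ref{prop:matroid} with $\alpha=0$, we have $|N\cap J|=k|V(N)|-j$. Since $|N|\leq k|V(N)|$, at most $j$ edges of $Q$ lie outside $J$. Thus $|Q\cap J|\geq k|V(Q)|-2j+1$, and
\[
\sum_{i=1}^{j'}\bigl(|V(Q)|-|Q\cap T_i|\bigr)\leq2j-1<4j'.
\]
So $(V(Q),Q\cap T_i)$ has at most three components for some $i$. At most two edges of $Q$ complete it to a spanning tree of $Q$. Add these edges to $T_i$, and delete at most two edges outside this tree to get a forest again.
\end{proof}

Call a nonempty connected edge set $F$ {\em overfull} if $d(F)+\ta(F)<\ell$. For a forest $T$, let $\psi_T$ be a labeling obtained from $\psi$ by switching in which all edges of $T$ have the label $1$. The branching in the next proof follows the algorithm of Kratsch and Wahlstr\"om~\cite{kw} for the digraph pair cut problem.

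\begin{lemma}
\label{lem:overfull}
Given a $(k,0)$-sparse labeled graph and a set of forbidden pairs of edges, one can decide in time $2^\ell$ times a polynomial whether some overfull set contains no forbidden pair. If no pair is forbidden, polynomial time suffices.
\end{lemma}
\begin{proof}
For $T\in{\cal T}(G)$, the function $\phi_T(S)=d(S)+\alpha(\psi_T(S))$ on edge sets is nonnegative and submodular. If $S\neq\emptyset$ and $\phi_T(S)<\ell$, then every component of $S$ is overfull. Conversely, an overfull set contains an overfull count circuit $Q$ by (\ref{eq:cc}). If $T$ contains a spanning tree of $Q$, then $\phi_T(Q)=d(Q)+\ta(Q)<\ell$. So it suffices to decide, for each $T$ and each edge $e$, whether some $S\ni e$ without a forbidden pair has $\phi_T(S)<\ell$.

Compute the minimal minimizer $S$ of $\phi_T$ among the sets containing $e$. If $\phi_T(S)\geq\ell$, the answer is no. If $\phi_T(S)<\ell$ and $S$ contains no forbidden pair, the answer is yes. Otherwise take a forbidden pair in $S$ and branch on which of its edges, other than $e$, to delete from the ground set. Every minimizer contains $S$, so the minimum increases in each branch. Hence the depth of the branching is at most $\ell$.
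\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
First check that $G$ is $(k,0)$-sparse and, by Lemma~\ref{lem:overfull}, that it has no overfull set. Both properties are necessary, so assume that they hold.

Fix $T\in{\cal T}(G)$. Call an edge $e$ {\em heavy} if $\alpha(\psi_T(e))>k$ and {\em light} otherwise. Define a labeled graph $G_T$ on $V\times\{1,2\}$, where $(x,i)$ has {\em level} $i$. An edge $e$ from $x$ to $y$ has two lifts, one for each $i\in\{1,2\}$, both labeled $\psi_T(e)$. They go from $(x,i)$ to $(y,i)$ if $e$ is light, and from $(x,i)$ to $(y,3-i)$ if $e$ is heavy. The two lifts of each heavy edge form a forbidden pair.

For an edge set $S$ of $G_T$, let $P$ be its projection to $G$. Let $N$ be the subgraph of $G$ consisting of the vertices and edges both of whose lifts belong to the graph $S$. Then $d(S)=d(P)+d(N)$. In particular, $G_T$ is $(k,0)$-sparse. We claim that $E$ fails to be $f_\alpha$-sparse if and only if some $G_T$ has an overfull set without a forbidden pair. By Lemma~\ref{lem:overfull}, this proves the first assertion.

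Suppose that $S$ is such a set. Then all edges of $N$ are light. If a component $N_0$ of $N$ has an edge, then $S$ contains a copy of $N_0$ in level $1$. Since $N_0$ is not overfull, $d(S)\geq d(N_0)\geq\ell-\ta(N_0)\geq\ell-\ta(S)$, a contradiction. So $N$ has no edge, and $S$ is a connected unfolding of $P$. By (\ref{eq:equiv}), $E$ is not $f_\alpha$-sparse.

Conversely, suppose that $E$ is not $f_\alpha$-sparse. By (\ref{eq:cc}) and Lemma~\ref{lem:monotone}, some count circuit $Q$ has $d(Q)<\delta(Q)$. Since $Q$ is not overfull, it has an overfull critical split $Q'$, say at $v$. Choose $T\in{\cal T}(G)$ containing a spanning tree of $Q$. In $Q'$ this tree becomes a spanning forest with two components, one containing $v_1$ and the other $v_2$. Place the component of $v_i$ in level $i$. By Lemma~\ref{lem:critical}, the edges of $Q'$ within a level are light and the edges between the levels are heavy. So $Q'$ embeds in $G_T$ using one lift of each of its edges. This proves the claim.

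Now assume (\ref{eq:strong}). For each $T$ and each $g_1\in\{\psi_T(e)^{\pm1}:e\in E\}$, form a subgraph of $G_T$ as follows. Keep all lifts of light edges. Keep a lift of a heavy edge if its label $g_2$, read from level $1$ to level $2$, satisfies
\[
\alpha(g_1,g_2)>k+\alpha(g_1g_2^{-1}).
\]
Read in this direction, the two lifts of a heavy edge have mutually inverse labels. By (\ref{eq:strong}), at most one of them is kept. So the subgraph has no forbidden pair, and we can search it for an overfull set in polynomial time.

It remains to see that $Q'$ survives in one of these subgraphs. Since $Q'$ is connected, it has an edge from level $1$ to level $2$. Let $g_1$ be its label. For the label $g_2$ of any such edge of $Q'$, we have $g_1g_2^{-1}\in\gen{Q'}_{v_1}$. Lemma~\ref{lem:critical} with $H_0=\gen{g_1g_2^{-1}}$ shows that this edge is kept.
\end{proof}

\end{document}
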